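\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage{amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[1D Focusing NLS from 3D: Arbitrary Energy, Arbitrary Confinement]{The 1D Focusing Cubic Nonlinear Schr\"odinger Equation from 3D Quantum Many-body Dynamics with Arbitrary Energy or Arbitrary Confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ bosons in a 3D harmonic waveguide of frequency $\omega$, with the pair interaction $(N\omega)^{3\beta-1}V((N\omega)^\beta\cdot)$, where $V$ may be attractive. X.~Chen and Holmer derived the 1D focusing cubic NLS from this system for $\beta<3/7$, for $\omega$ between two powers of $N$, and for data with bounded energy per particle. We prove that their lower bound $\omega\ge CN^{\beta/(1-\beta)}$ is enough by itself: for every $\beta<1$, with no upper bound on $\omega$ and no energy condition, all asymptotically factorized data with an $L^2$ profile follow the NLS. If the kinetic energy per particle is bounded, we remove the lower bound as well. In that case we also reach the Gross--Pitaevskii scaling $\beta=1$, with negative scattering length, for potentials which do not bind small clusters. The proofs rest on a resolvent estimate which is uniform in $N$ and $\omega$, and on a tunneling estimate which replaces stability of the Hamiltonian.
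\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An attractive Bose gas in three dimensions tends to collapse. In a narrow cigar-shaped trap it nevertheless forms long-lived condensates, which were observed as bright solitons in \cite{Kh,St}. The accepted model for them is the 1D cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
i\partial_t\phi=-\partial_z^2\phi+g|\phi|^2\phi,\qquad \phi(0)=\phi_0,
\end{equation}
with $g<0$. This paper is about deriving \eqref{NLS} from the linear 3D many-body dynamics.

Write $r=(x,z)\in\R^{2+1}$. For $0<\beta\le1$ and $\omega\ge1$, consider the Hamiltonian
\[
H_{N,\omega}=\sum_{j=1}^N\big(-\Delta_{r_j}+\omega^2|x_j|^2\big)+\sum_{i<j}(N\omega)^{3\beta-1}V\big((N\omega)^\beta(r_i-r_j)\big).
\]
Throughout, $V$ is real, even and measurable, with
\begin{equation}\label{V}
|V(r)|\le C_V\langle r\rangle^{-6}.
\end{equation}
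The case of interest is $\int V\le0$, but we impose no sign. Let $\psi_{N,\omega}(t)=e^{-itH_{N,\omega}}\psi_{N,\omega}(0)$, let $\gamma^{(k)}_{N,\omega}(t)$ be its $k$-particle marginal density, and let $h_\omega(x)=(\omega/\pi)^{1/2}e^{-\omega|x|^2/2}$ be the transverse ground state. Limits are taken along a sequence on which $N\to\infty$ and $\omega\to\infty$. The gas is initially a condensate if

\begin{itemize}
\item[(a)] $\psi_{N,\omega}(0)\in L^2(\R^{3N})$ is symmetric and has norm one;
\item[(b)] $\Tr\big|\gamma^{(1)}_{N,\omega}(0)-|h_\omega\otimes\phi_0\rangle\langle h_\omega\otimes\phi_0|\big|\to0$ for some $\phi_0\in L^2(\R)$.
\end{itemize}

\begin{problem}
Find conditions under which \textnormal{(a)} and \textnormal{(b)} imply the propagation of chaos
\begin{equation}\label{chaos}
\sup_{0\le t\le T}\Tr\Big|\gamma^{(k)}_{N,\omega}(t)-|h_\omega\otimes\phi(t)\rangle\langle h_\omega\otimes\phi(t)|^{\otimes k}\Big|\to0\quad\text{for all }k\ge1,\ T>0,
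\end{equation}
where $\phi$ solves \eqref{NLS}, and identify $g$.
\end{problem}

The first answer for attractive interactions is due to X.~Chen and Holmer \cite[Theorem 1.1]{CH}. For Schwartz $V$ with $\int V\le0$ and $\phi_0\in H^1$, they proved the convergence at each time, with $g=\frac1{2\pi}\int V$, provided that
\[
0<\beta<\tfrac37,\qquad C_1N^{\beta/(1-\beta)}\le\omega\le C_2N^{v_2(\beta)},
\]
where $v_2(\beta)<2\beta/(1-2\beta)$ is explicit, and that

\begin{itemize}
\item[(c)] $\langle\psi_{N,\omega}(0),(H_{N,\omega}-2N\omega)\psi_{N,\omega}(0)\rangle\le CN$.
\end{itemize}

Outside their window the coupling constant can change. After passing to a subsequence, the ratio of the interaction range to the width of the trap has a limit, and we always assume this:
\[
\sqrt\omega\,(N\omega)^{-\beta}\to\ell\in[0,\infty].
\]
We have $\ell=0$ if $\beta\ge1/2$, and also in the window of \cite{CH}. For $\beta<1$ we put
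\begin{equation}\label{g}
g=\frac1{2\pi}\int_{\R^3}V(x,z)e^{-\ell^2|x|^2/2}\,dx\,dz\qquad(g=0\text{ if }\ell=\infty).
\end{equation}

\begin{theorem}[main theorem, arbitrary energy]\label{T1}
Let $0<\beta<1$. There is $C_1=C_1(V,\beta)$ such that, if
\begin{equation}\label{lower}
\omega\ge C_1N^{\beta/(1-\beta)},
\end{equation}
then \textnormal{(a)} and \textnormal{(b)} imply \eqref{chaos}, with $g$ given by \eqref{g}.
\end{theorem}

Here the $o(N)$ particles outside the condensate may be in any state, of any finite or infinite energy, and no rate is required in (b).

The second theorem has no relation between $N$ and $\omega$, and it includes $\beta=1$. At that endpoint we assume that $V$ does not bind small clusters: with $n_0=1000$, there is $\varepsilon_0\in(0,1)$ such that
\begin{equation}\label{NB}
(1-\varepsilon_0)\sum_{j=1}^n(-\Delta_{r_j})+\sum_{1\le i<j\le n}V(r_i-r_j)\ge0\quad\text{on }L^2(\R^{3n}),\quad 2\le n\le n_0.
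\end{equation}
We have not optimized $n_0$. By Hardy's inequality, \eqref{NB} holds whenever $V(r)\ge-(2n_0|r|^2)^{-1}$, so purely attractive potentials are allowed. The case $n=2$ and the Lax--Milgram theorem give a unique $\varphi\in\dot H^1(\R^3)$ with $(-2\Delta+V)\varphi=V$. The scattering length $a_V$ is defined by
\begin{equation}\label{scat}
8\pi a_V=\int V(1-\varphi)=\int V-\int\big(2|\nabla\varphi|^2+V\varphi^2\big).
\end{equation}
It is negative if $\int V\le0$ and $V\ne0$.

\begin{theorem}[main theorem, arbitrary confinement]\label{T2}
Let $0<\beta\le1$, and assume \eqref{NB} if $\beta=1$. Suppose that the data satisfy \textnormal{(a)}, \textnormal{(b)} and
\begin{itemize}
\item[\textnormal{(c*)}] $\sup\Tr\,(-\Delta+\omega^2|x|^2-2\omega)\gamma^{(1)}_{N,\omega}(0)<\infty$.
\end{itemize}
Then \eqref{chaos} holds, with $g$ given by \eqref{g} if $\beta<1$, and with $g=8\pi a_V\int h_1^4=4a_V$ if $\beta=1$.
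\end{theorem}

In the window of \cite{CH}, condition (c) implies (c*) by \cite[Theorem 3.1]{CH}, so Theorem \ref{T2} contains their main theorem. Of their upper bounds on $\omega$, only $\omega\ll N^{2\beta/(1-2\beta)}$ affects the limit. It says that $\ell=0$, and for $V\le0$, $V\ne0$, formula \eqref{g} shows that it is necessary for their value of $g$.

When $\int V<0$ and $\omega\ll N^{\beta/(1-\beta)}$, the lowest energy per particle of $H_{N,\omega}-2N\omega$ tends to $-\infty$; see \S\ref{S:sharp}. Then (c) no longer controls the kinetic energy, which is why Theorem \ref{T2} assumes (c*). In this regime the space-time estimate behind Theorem \ref{T1} is false. We do not know whether the conclusion of Theorem \ref{T1} fails there too. We also do not treat potentials violating \eqref{NB} at $\beta=1$.

The later derivations of a 1D equation from 3D that we know of concern repulsive forces. Bo\ss mann \cite{Bo} treated $0<\beta<1$, and Bo\ss mann and Teufel \cite{BT} treated $\beta=1$. They allow more general traps than we do, but assume $V\ge0$, convergence of the energy to the NLS energy, and a relation between $N$ and the width of the trap. For attractive forces, Shen \cite{Sh} carried the method of \cite{CH} over to the reduction from 3D to $\mathbb T^2$, again for $\beta<3/7$. Without dimensional reduction, focusing equations were derived in 1D and 2D in \cite{CH1,NN,BDN,Re}, and in 3D for small $\beta$ in \cite{P10,Ch}. The Gross--Pitaevskii dynamics, first derived in \cite{ESY}, was extended by Jeblick and Pickl \cite{JP} to potentials with a small negative part. Their assumptions force a nonnegative scattering length.

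In place of the BBGKY hierarchy used in \cite{CH}, we follow the fraction of particles outside the condensate, as in Pickl's method \cite{P11}. For singular interactions this method usually relies on convergence of the energy \cite{P15,Bo,BT}. We show that two bounds on pair collisions, \eqref{H1} and \eqref{H2} below, can take its place.

\subsection{Organization of the Paper}

In \S\ref{S:main} we reduce both theorems to the results of \S\S\ref{S:st}--\ref{S:count}.

In \S\ref{S:st} we prove the collision bounds under \eqref{lower}, for arbitrary data. They come from a smoothing estimate in the sense of Kato \cite{Ka}. For few-body systems at weak coupling, such estimates go back to Iorio and O'Carroll \cite{IO}; see also \cite{Ho}. Our interaction has total size $N$ and is not a small perturbation. We therefore switch off only the interactions of the two particles under observation, and bootstrap over all Hamiltonians which arise in this way.

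In \S\ref{S:en} we prove the collision bounds when \eqref{lower} fails. We compress the Hamiltonian to a subspace on which it is coercive, and show that states of low energy almost never reach the boundary of that subspace. Comparison with a truncated dynamics was used for focusing problems in \cite{NN,BDN}, where the number of excitations is cut off. Our cutoff is a function of the one-particle energies, and the decay estimate is of Agmon type \cite{Ag}.

In \S\ref{S:count} we pass from the collision bounds to the NLS. The appendices contain the one-particle estimates and the truncation of the initial data.

\section{Proof of the Main Theorems}\label{S:main}

We first fix notation. Put
\[
\mu=(N\omega)^{-\beta},\qquad\theta=\omega\mu,\qquad \h=-\Delta+\omega^2|x|^2-2\omega\ge0,\qquad w=\omega^{-1}\mu^{-3}V(\cdot/\mu).
\]
Then $N\theta=(N\omega)^{1-\beta}$, and \eqref{lower} reads $\theta\ge C_1^{1-\beta}$. Up to a phase, the dynamics is generated by
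\[
H=K+W,\qquad K=\sum_j\h_j,\qquad W=\frac1N\sum_{i<j}w_{ij},\qquad w_{ij}=w(r_i-r_j).
\]
Define $v>0$ by
\[
v(r)^2=\omega^{-1}\mu^{-3}\langle x/\mu\rangle^{-4}\langle z/\mu\rangle^{-2},\qquad\text{so that}\qquad |w|\le C_Vv^2,\quad\int v^2=\frac{\pi^2}\omega.
\]
Let $\tilde\mu=\mu$ if $\beta<1$ and $\tilde\mu=\mu\log N$ if $\beta=1$. Define $\tilde v$ and $\tilde\theta$ like $v$ and $\theta$, with $\tilde\mu$ in place of $\mu$. In all cases $\tilde\mu\to0$, $N\theta\ge1$ and $N\tilde\theta\to\infty$.

We write $\|\cdot\|$ for $L^2$ norms and operator norms, $L^p(I)$ also for $L^p(I;L^2(\R^{3N}))$, and $\langle X\rangle_\Psi=\langle\Psi,X\Psi\rangle$. Unless stated otherwise, $C$ and $c$ depend only on $V$ and $\beta$. We fix $T>0$, and $o(1)$ terms are uniform for times in $[0,T]$.

We use the following standard facts about \eqref{NLS}; see \cite{Ts,Ca}. For $\|\phi_0\|=1$ there is a unique solution in $C(\R;L^2)\cap L^4_{\rm loc}(\R;L^\infty)$. It has norm one, it depends continuously on $\phi_0$ in $C([0,T];L^2)$, and $\|\phi\|_{L^4([0,T];L^\infty)}\le C(T,g)$. Regularity in $H^k$ persists, and $\sup_t\|\phi(t)\|_{H^1}$ is bounded in terms of $\|\phi_0\|_{H^1}$ and $g$.

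Call a normalized solution $\phi$ \emph{regular} if its datum is a Schwartz function. Constants $C_\phi$ may depend on such a solution and on $T$. Given a solution $\phi$ and a symmetric $\psi(t)=e^{-itH}\psi(0)$ with $\|\psi\|\le1$, set
\begin{gather*}
u=h_\omega\otimes\phi,\qquad p=|u\rangle\langle u|,\qquad q=1-p,\qquad U=g|\phi|^2,\\
m(t)=\|\phi(t)\|_{L^\infty},\qquad\alpha(t)=\|q_1\psi(t)\|^2.
\end{gather*}
Then $i\partial_tu=(\h+U)u$. Since $\|v_{ij}p_i\|^2\le\|v^2*|u|^2\|_{L^\infty}$ and $|u|^2\le\omega m^2/\pi$, we have
\begin{equation}\label{vp}
\|v_{ij}p_i\|+\|\tilde v_{ij}p_i\|\le Cm,\qquad |U|\le Cm^2.
\end{equation}
By H\"older's inequality, for intervals $I\subset[0,T]$,
\begin{equation}\label{mI}
m_I:=\Big(\int_Im^2\,dt\Big)^{1/2}\le C(T,g)|I|^{1/4}.
\end{equation}

The two collision bounds are the following, for regular $\phi$:
\begin{gather}
\limsup\|v_{12}\psi\|_{L^2([0,T])}<\infty,\label{H1}\\
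\|\tilde v_{12}q_1q_2\psi\|_{L^2(I)}\le C_*\sup_I\sqrt\alpha+o(1)\qquad\text{if }I\subset[0,T],\ |I|\le T_*.\label{H2}
\end{gather}
It suffices to prove \eqref{chaos} along a subsequence of any given subsequence. So we may assume that either $\theta\ge\theta_1$ throughout or $\theta<\theta_1$ throughout, with $\theta_1$ from Theorem \ref{T:st}. We take $C_1=\theta_1^{1/(1-\beta)}$ in Theorem \ref{T1}. For $\beta=1$ we have $\theta=1/N$, so the second alternative holds. There are five steps.

\medskip\noindent\textbf{Step I} (Space-time estimate). If $\theta\ge\theta_1$, Corollary \ref{C:st} gives \eqref{H1} and \eqref{H2} for all data. The constants $C_*$ and $T_*$ do not depend on the regular solution $\phi$.

\medskip\noindent\textbf{Step II} (Energy estimate). Suppose that $\theta<\theta_1$ and that (c*) holds. By Lemma \ref{L:data}, $\phi_0\in H^1$, and for each $E\ge1$ there are truncated data $\psi^E$ with
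\begin{equation}\label{trunc}
\limsup\|\psi^E-\psi_{N,\omega}(0)\|\le C'E^{-1/2},\qquad\|q_1\psi^E\|\to0.
\end{equation}
Here $q$ is built from $\phi_0$, and $C'$ is independent of $E$. By Corollary \ref{C:en}, the solutions $e^{-itH}\psi^E$ have bounded kinetic energy per particle and satisfy \eqref{H1} and \eqref{H2} with $T_*=1$. For fixed $E$, the constant $C_*$ is uniform over regular solutions whose data are bounded in $H^1$.

\medskip\noindent\textbf{Step III} (Counting estimate). In both situations, Theorem \ref{T:count} and \eqref{H2} give, for regular $\phi$ and $I=[t_0,t_1]$ with $|I|\le T_*$,
\[
\sup_I\alpha\le\alpha(t_0)+C(m_I^2+C_*m_I)\sup_I\alpha+o(1).
\]

\medskip\noindent\textbf{Step IV} (Iteration). By \eqref{mI} we can divide $[0,T]$ into finitely many intervals on which $C(m_I^2+C_*m_I)\le1/2$. Hence
\begin{equation}\label{stab}
\limsup\,\sup_{[0,T]}\alpha\le C(T,g,C_*,T_*)\limsup\alpha(0).
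\end{equation}

\medskip\noindent\textbf{Step V} (Removing the regularizations). Approximate $\phi_0$ by normalized Schwartz functions, in $L^2$ in the situation of Step I and in $H^1$ in that of Step II. The constant in \eqref{stab} stays bounded. Replacing one solution $\phi$ by another, $\phi'$, changes $\sqrt{\alpha(t)}$ by at most $2\|\phi(t)-\phi'(t)\|$. By continuous dependence, $\sup_{[0,T]}\alpha\to0$ for the solution with datum $\phi_0$. In the situation of Step II this holds first for $e^{-itH}\psi^E$. By unitarity and \eqref{trunc}, letting $E\to\infty$, it then holds for $\psi_{N,\omega}$.

Finally, $1-p_1\cdots p_k\le q_1+\dots+q_k$, and $\Tr|\gamma-|f\rangle\langle f||\le2(1-\langle f,\gamma f\rangle)^{1/2}$ for any density matrix $\gamma$ and unit vector $f$. So the trace norm in \eqref{chaos} is at most $2\sqrt{k\alpha(t)}$. This proves Theorems \ref{T1} and \ref{T2}.\qed

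\section{Focusing Space-Time Estimate}\label{S:st}

In this section operators act on all of $L^2(\R^{3N})$, without symmetry. The letters $e,e'$ denote pairs of particles, and $v_e=v_{ij}$ for $e=\{i,j\}$.

\begin{theorem}[space-time estimate]\label{T:st}
There are $\theta_1,\lambda_1,C>0$, depending only on $C_V$, such that for $\theta\ge\theta_1$,
\begin{equation}\label{res}
\|v_e(H-\zeta)^{-1}v_{e'}\|\le C\qquad\text{for all }e,e'\text{ and }\Im\zeta\ge\lambda_1.
\end{equation}
Consequently, if $i\partial_t\Psi=H\Psi+F+\sum_ev_eG_e$ on $I=[t_0,t_1]$ and $|I|\le1/\lambda_1$, then
\begin{equation}\label{kato}
\max_e\|v_e\Psi\|_{L^2(I)}\le C\Big(\|\Psi(t_0)\|+\|F\|_{L^1(I)}+\sum_e\|G_e\|_{L^2(I)}\Big).
\end{equation}
\end{theorem}

The proof is in \S\ref{S:stproof}. We first draw the consequence that we need.

\begin{corollary}\label{C:st}
Let $\beta<1$ and $\theta\ge\theta_1$. Then every sequence of symmetric solutions with $\|\psi\|\le1$ satisfies \eqref{H1} and \eqref{H2}, with $C_*,T_*$ depending only on $V$, $g$ and $T$.
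\end{corollary}

\begin{proof}
The bound \eqref{H1} is immediate from \eqref{kato}. The function $\Psi=q_1q_2\psi$ solves
\[
i\partial_t\Psi=H\Psi+[q_1q_2,W-U_1-U_2]\psi.
\]
For data outside the domain of $H$ this holds in Duhamel form, by density. We estimate the source with \eqref{vp}. The terms with $U_1,U_2$ have norm at most $Cm^2\sqrt\alpha$. For $k\ge3$,
\[
[q_1q_2,w_{1k}]\psi=w_{1k}p_1q_2\psi-p_1w_{1k}p_1q_2\psi-p_1w_{1k}\Psi.
\]
The first term is $v_{1k}G$ with $\|G\|\le Cm\sqrt\alpha$. The other two have norms at most $Cm^2\sqrt\alpha$ and $Cm\|v_{1k}\Psi\|$. The same holds for $w_{2k}$. Since $1-q_1q_2=p_1+p_2q_1$, we can also write $[q_1q_2,w_{12}]\psi=v_{12}G+F$ with $\|G\|\le Cm$ and $\|F\|\le Cm\|v_{12}\psi\|$. All other pairs commute with $q_1q_2$. Each pair carries the weight $1/N$, so $X=\max_e\|v_e\Psi\|_{L^2(I)}$ satisfies
\[
X\le C(1+m_I+m_I^2)\sup_I\sqrt\alpha+Cm_IX+Cm_I/N.
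\]
Now $X<\infty$ because $v$ is bounded. By \eqref{mI} we can choose $T_*$ so that $m_I\le1$ and $Cm_I\le1/2$.
\end{proof}

\subsection{Proof of the Space-Time Estimate}\label{S:stproof}

For $S\subset\{1,\dots,N\}$, let $H_S$ be the Hamiltonian in which the particles of $S$ do not interact with anything:
\[
H_S=K+\frac1N\sum_{e\cap S=\varnothing}w_e,\qquad R_S(\zeta)=(H_S-\zeta)^{-1}.
\]
For $\lambda>0$ put
\[
\mathcal M(\lambda)=\max_{S,e,e'}\ \sup_{\Im\zeta\ge\lambda}\|v_eR_S(\zeta)v_{e'}\|,\qquad\varepsilon(\lambda)=\lambda^{-1/2}+\theta^{-1}.
\]
For fixed $N$ and $\omega$, the function $\mathcal M$ is nonincreasing and at most $\|v\|_{L^\infty}^2/\lambda$. It is continuous by the resolvent identity.

\subsubsection{The Case of a Free Pair}

The next lemma treats the relative longitudinal position as the evolution variable, a device familiar from one-body resolvent estimates \cite{AH}. It helps here because cutoffs in this variable commute with every $v_{e'}$.

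\begin{lemma}\label{L:free}
If $e\subset S$ and $\Im\zeta\ge\lambda$, then $\|v_eR_S(\zeta)v_{e'}\|^2\le C_2\,\varepsilon(\lambda)\mathcal M(\lambda)$ for all $e'$, with an absolute constant $C_2$.
\end{lemma}

\begin{proof}
By monotonicity we may take $\zeta=E+i\lambda$. Let $e=\{1,2\}$, and use the coordinates $(x,z)=(r_1-r_2)/\sqrt2$ and $(r_1+r_2)/\sqrt2$. Since the trap is harmonic and $e\subset S$,
\[
H_S=-\partial_z^2+L,\qquad L=(-\Delta_x+\omega^2|x|^2-2\omega)+L',
\]
where $L'$ is self-adjoint and acts only on the variables other than $(x,z)$. Also
\[
v_e^2=Y(x)^2\,\mu^{-1}\langle\sqrt2z/\mu\rangle^{-2},\qquad \int Y^2dx\le C\omega^{-1},\qquad Y^2\le\omega^{-1}\mu^{-2}.
\]
Let $J$ be an interval of length at most $4\kappa^2$. For each spectral value of $L'$, the projection $\one_J(L)$ is a sum of at most $1+2\kappa^2/\omega$ Hermite projections in $x$. By \eqref{hermite} and a Hilbert--Schmidt bound, $\|Y\one_J(L)\|^2\le C(1+\kappa^2/\omega)$. Together with the pointwise bound on $Y$, this gives
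\begin{equation}\label{YJ}
\|Y\one_J(L)\|\le C\big(1+\omega^{-1/2}\min(\kappa,\mu^{-1})\big).
\end{equation}

Let $\|G\|=1$, $F=v_{e'}G$ and $\Phi=R_S(\zeta)F$, viewed as vector-valued functions of $z$. Fix $y\in\R$, and split $F=F_++F_-$, where $F_+=\one_{z<y}F$. Then $F_\pm=v_{e'}G_\pm$ with $\|G_\pm\|\le1$. Hence
\begin{equation}\label{ImR}
\Big\langle F_\pm,\frac{\nu_0}{(H_S-E)^2+\nu_0^2}F_\pm\Big\rangle\le\mathcal M(\lambda)\qquad\text{for all }\nu_0\ge\lambda.
\end{equation}

By the spectral theorem we may treat $L$ as a real number. Let $k=k_1+ik_2=\sqrt{\zeta-L}$, with $k_1,k_2>0$. Then
\[
\Phi(y)=\Phi_++\Phi_-,\qquad \Phi_\pm=\frac i{2k}\int e^{ik|y-z|}F_\pm(z)\,dz.
\]
Fix a Schwartz function $\chi$ with $\chi(s)=e^{-s}$ for $s\ge0$. On the support of $F_+$ the exponential equals $e^{ik_1(y-z)}\chi(k_2(y-z))$. With $\sigma=(\xi-k_1)/k_2$ and $\nu=k_2|k|$, Plancherel's theorem and Cauchy--Schwarz give
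\[
|k|\,|\Phi_+|^2\le C\int\nu^{-1}\langle\sigma\rangle^{-4}|\widehat F_+(\xi)|^2\,d\xi.
\]
We have $|\xi-k|=k_2\langle\sigma\rangle$ and $|\xi+k|\le3|k|\langle\sigma\rangle$, so $|\xi^2+L-E|\le|\xi^2-k^2|\le3\nu\langle\sigma\rangle^2$. Arguing likewise for $F_-$ after a reflection, we obtain
\begin{equation}\label{lateral}
|k|\,|\Phi(y)|^2\le C\sum_\pm\int\frac{\nu}{(\xi^2+L-E)^2+\nu^2}|\widehat F_\pm(\xi)|^2\,d\xi.
\end{equation}

Note that $|k|^2\ge\lambda$. For $\kappa\in\lambda^{1/2}2^{\mathbb N_0}$, the set of $L$ with $\kappa\le|k|<2\kappa$ splits into two intervals $J$ of length at most $4\kappa^2$, one with $L\le E$ and one with $L>E$. On the first, $k_1\ge k_2$ and $2k_1k_2=\lambda$, so $\nu$ is comparable to $\lambda$. On the second, $k_2\ge k_1$, so $\nu$ is comparable to $\kappa^2$. In either case we may replace $\nu$ in \eqref{lateral} by a constant $\nu_0\ge\lambda$. Integrating over $L\in J$ and using \eqref{ImR}, we find
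\[
\kappa\,\|\one_J(L)\Phi(y)\|^2\le C\mathcal M(\lambda).
\]
Summing over the intervals with \eqref{YJ},
\[
\|Y\Phi(y)\|\le C\mathcal M(\lambda)^{1/2}\sum_\kappa\frac{1+\omega^{-1/2}\min(\kappa,\mu^{-1})}{\kappa^{1/2}}\le C\mathcal M(\lambda)^{1/2}\big(\lambda^{-1/4}+\theta^{-1/2}\big).
\]
This is uniform in $y$. Square it and integrate against $\mu^{-1}\langle\sqrt2y/\mu\rangle^{-2}dy$.
\end{proof}

\subsubsection{The General Case}

For any $S$ and $e$, the difference $H_S-H_{S\cup e}$ is a sum of at most $2N$ terms $N^{-1}w_{e''}$. The identity
\[
R_S=R_{S\cup e}-R_{S\cup e}(H_S-H_{S\cup e})R_S
\]
and Lemma \ref{L:free} give $\mathcal M\le(C_2\varepsilon\mathcal M)^{1/2}(1+2C_V\mathcal M)$, that is,
\[
\mathcal M(\lambda)\le C_2\,\varepsilon(\lambda)\big(1+2C_V\mathcal M(\lambda)\big)^2.
\]
Choose $\theta_1=\lambda_1^{1/2}=32C_2C_V$. For $\theta\ge\theta_1$ and $\lambda\ge\lambda_1$, the bound $2C_V\mathcal M(\lambda)\le1$ then implies $2C_V\mathcal M(\lambda)\le1/2$. It holds for large $\lambda$, so by continuity it holds for all $\lambda\ge\lambda_1$. Taking $S=\varnothing$ proves \eqref{res}.

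The passage to \eqref{kato} is Kato's argument \cite{Ka}. By Plancherel's theorem and \eqref{res}, convolution in time with $\one_{t>0}e^{-\lambda_1t}v_ee^{-itH}v_{e'}$ is bounded on $L^2(\R;L^2)$. On $I$ the exponential weight can be removed at the cost of a constant, which handles the terms $G_e$. For $e=e'$, the resulting operator plus its adjoint is $\mathcal T\mathcal T^*$, where $\mathcal Tf=v_ee^{-itH}f$. So $\mathcal T$ is bounded from $L^2$ to $L^2(I)$. This handles $\Psi(t_0)$ and, by Minkowski's inequality, $F$.\qed

\subsubsection{Necessity of a Lower Bound on $\theta$}\label{S:sharp}

Suppose that $\int V<0$ and $\theta\to0$. Take $\psi(0)=f^{\otimes N}$, where $f=(R\mu)^{-3/2}f_0(\cdot/R\mu)$, $f_0\in C_c^\infty$ is normalized, and $R$ is large and fixed. By scaling,
\[
N^{-1}\langle H\rangle_{\psi(0)}\le\mu^{-2}(C-c/\theta)\to-\infty.
\]
Since $K\ge0$, conservation of energy gives $C_V\|v_{12}\psi(t)\|^2\ge-N^{-1}\langle H\rangle_{\psi(0)}$ for all $t$. Thus \eqref{kato} fails.

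\section{Focusing Energy Estimate}\label{S:en}

We now assume $\theta<\theta_1$, and \eqref{NB} if $\beta=1$. All statements are for $N$ and $\omega$ large. After passing to a subsequence, we are in one of three cases, in which we choose a frequency $\kappa_0$ and an exponent $s$ as follows:
\begin{itemize}
\item[(A)] $\beta<1$: \ $\kappa_0=\mu^{-1}$, and $s\in(\frac12,1)$ is fixed with $2s\beta<1$;
\item[(B)] $\beta=1$, $\omega\le N^4$: \ $\kappa_0=\omega N^{3/5}$ and $s=\frac45$;
\item[(C)] $\beta=1$, $\omega>N^4$: \ $\kappa_0=\omega^{2/3}$ and $s=\frac45$.
\end{itemize}
Let $Q=0$ in case (A), and $Q=\one(\h>\kappa_0^2)$ otherwise. We call a particle in the range of $Q$ fast. With $\Lambda=\log\min(N,\omega)$, define
\begin{gather*}
\varrho=\Lambda\big(\omega^{-2}\min(\h,\kappa_0^2)\big)^s,\qquad b=\min(\h,\Lambda)+\varrho,\\
B=\sum_jb_j,\qquad\mathcal N=\sum_jQ_j,\qquad D=K+N,\qquad\Omega=\one\Big(\sum_j\varrho_j\le\Lambda^{1/4}N\Big)\one(\mathcal N\le n_0).
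\end{gather*}
These are commuting functions of $\h_1,\dots,\h_N$. In cases (A) and (B) we have $\omega\le N^C$. In cases (B) and (C) we have $\kappa_0^2\ge N^{6/5}$ and $\omega=o(\kappa_0^2)$. The norm of $\varrho$ is at most $\Lambda\theta^{-2s}\le\Lambda N^{2s\beta}$ in case (A), at most $\Lambda N^{24/25}$ in case (B), and at most $1$ in case (C). In particular, the first factor of $\Omega$ is the identity in case (C). Also $b\le2(1+\h)$. It follows that, for some $\gamma=\gamma(\beta)>0$,
\begin{equation}\label{facts}
\|b\|\le N^{1-\gamma},\qquad B\le2D,\qquad1-\Omega\le o(1)\,D/N.
\end{equation}

\begin{theorem}[energy estimate]\label{T:en}
There are $c_0\in(0,1]$ and $C_0$ such that $\widetilde H=\Omega(H+C_0N)\Omega$, as an operator on $\Ran\Omega$, has the following properties. As forms on $\Ran\Omega$,
\begin{equation}\label{coer}
c_0D\le\widetilde H\le CD,\qquad\frac1N\sum_{i<j}v_{ij}^2\le CD.
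\end{equation}
Let $A=2/c_0$, $E_1=\Lambda^{1/4}/(4A)$ and $\mathcal P_E=\one(\widetilde H\le EN)$. If $1\le E\le E_1$, $\Psi\in\Ran\mathcal P_E$ and $\|\Psi\|\le1$, then
\begin{gather}
\|D^{1/2}\one(B>3AEN)\Psi\|\le e^{-cN^\gamma},\label{tail}\\
\|(H+C_0N-\widetilde H)\Psi\|\le\mu^2.\label{leak}
\end{gather}
\end{theorem}

\begin{corollary}\label{C:en}
Fix $E\ge1$, and let $\psi(0)\in\Ran\mathcal P_E$ be symmetric with $\|\psi(0)\|\le1$. Then $\psi(t)=e^{-itH}\psi(0)$ is in the domain of $H$, and for $t\in[0,T]$ and regular $\phi$,
\[
\|\h_1^{1/2}\psi\|+\|v_{12}\psi\|\le CE^{1/2},\qquad\|\tilde v_{12}q_1q_2\psi\|\le CE^{1/2}\|\phi(t)\|_{H^1}\sqrt\alpha+o(1).
\]
\end{corollary}

\subsection{Proof of the Energy Estimate}

\subsubsection{Two-body Estimates}

Write $Q_{ij}=Q_iQ_j$ and $\bar Q_{ij}=1-Q_{ij}$, and put
\[
\mathcal W_s=\frac1N\sum_{i<j}\bar Q_{ij}v_{ij}^2\bar Q_{ij},\qquad\mathcal W_f=\frac1N\sum_{i<j}Q_{ij}v_{ij}^2Q_{ij}.
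\]
Below, $\sum_{(i,j)}$ runs over $(1,2)$ and $(2,1)$.

\begin{lemma}\label{L:two}
For $0<\epsilon\le1$,
\begin{align}
\bar Q_{12}v_{12}^2\bar Q_{12}&\le C\sum_{(i,j)}\Big[\epsilon^{-1}+\epsilon b_i+\Lambda^{-1/2}(1+\varrho_i)(1+\h_j)\Big],\label{slow}\\
Q_{12}v_{12}^2Q_{12}&\le C(1+\theta^{-1})Q_1(1+\h_2).\label{fast}
\end{align}
Both hold also with $\tilde v,\tilde\theta$ in place of $v,\theta$. If $\beta=1$, then, as forms on $\Ran\Omega$,
\begin{equation}\label{slow2}
\mathcal W_s\le C\mu^{1/25}\kappa_0^2.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{fast} follows from \eqref{form}. For the others we use the dyadic projections $\Pi_\kappa$ of Appendix \ref{A:one}. Decompose
\[
1=\sum_\kappa\Pi^1_\kappa\Pi^2_{\ge\kappa}+\sum_\kappa\Pi^2_\kappa\Pi^1_{>\kappa},
\]
and apply \eqref{bern} to the particle of lower frequency. If $\beta=1$, only $\kappa<2\kappa_0$ contributes on $\Ran\bar Q_{12}$. With $\hat\kappa=\min(\kappa,\kappa_0)$ we get, in all cases and for $\tilde v$ as well,
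\begin{equation}\label{dyadic}
\|v_{12}\bar Q_{12}\Psi\|\le C\sum_{(i,j)}\sum_\kappa\big(\kappa^{1/2}+\omega^{-1/2}\hat\kappa^{3/2}\big)\|\Pi^i_\kappa\Pi^j_{\ge\kappa}\Psi\|.
\end{equation}
Consider the ranges $\kappa\le\epsilon^{-1}$, $\epsilon^{-1}<\kappa\le\Lambda^{1/2}$ and $\kappa>\Lambda^{1/2}$. They show that the terms with $\kappa^{1/2}$ sum to at most
\[
C\big(\epsilon^{-1/2}\|\Psi\|+\epsilon^{1/2}\|b_i^{1/2}\Psi\|+\Lambda^{-1/4}\|\h_i^{1/2}\Psi\|\big).
\]
With $\Psi_j=(1+\h_j)^{1/2}\Psi$, the remaining terms sum to at most
\[
C\sum_\kappa(\hat\kappa/\omega)^{1/2}(\hat\kappa/\kappa)\|\Pi^i_\kappa\Psi_j\|.
\]
The part with $\hat\kappa\le\Lambda^{-1/2}\omega$ is at most $C\Lambda^{-1/4}\|\Psi_j\|$. In the other part $\varrho\ge c\Lambda(\hat\kappa/\omega)^{2s}$ on $\Ran\Pi_\kappa$. As $\frac12<s<1$, that part is at most
\[
C\Lambda^{-1/2}\sum_{\hat\kappa>\Lambda^{-1/2}\omega}(\hat\kappa/\omega)^{1/2-s}(\hat\kappa/\kappa)\|\varrho_i^{1/2}\Psi_j\|\le C\Lambda^{-1/4}\|\varrho_i^{1/2}\Psi_j\|.
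\]
This proves \eqref{slow}.

For \eqref{slow2} we use \eqref{dyadic} restricted to $\kappa<2\kappa_0$. In case (C) it gives $\mathcal W_s\le CN\omega\le C\omega^{-1/12}\kappa_0^2$. This suffices, because $\mu^{-1}\le\omega^{5/4}$. In case (B), the terms with $\kappa\le\omega$ contribute $C\omega\|\Psi\|$. Those with $\kappa>\omega$ contribute
\[
C\omega\Lambda^{-1}\sum_{\kappa>\omega}(\kappa/\omega)^{3/2-8/5}\|(\varrho_1\varrho_2)^{1/2}\Psi\|.
\]
Since $\sum_{i<j}\varrho_i\varrho_j\le\Lambda^{1/2}N^2$ on $\Ran\Omega$, we get $\mathcal W_s\le CN\omega^2=CN^{-1/5}\kappa_0^2$. This suffices, because $\mu^{-1}\le N^5$.
\end{proof}

\subsubsection{Coercivity}

All inequalities here are on $\Ran\Omega$. Sum \eqref{slow} and \eqref{fast} over pairs, recalling that $\theta=1/N$ whenever $Q\ne0$. We obtain
\begin{equation}\label{Wsf}
\mathcal W_s\le C\epsilon^{-1}N+C(\epsilon+\Lambda^{-1/4})D,\qquad\mathcal W_f\le C\mathcal ND\le Cn_0D.
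\end{equation}
This gives the upper bounds in \eqref{coer}. Let $W_f=N^{-1}\sum_{i<j}Q_{ij}w_{ij}Q_{ij}$. Each term of $W-W_f$ has a factor $\bar Q_{ij}$ on at least one side, so
\begin{equation}\label{cross}
|\langle\Psi,(W-W_f)\Psi'\rangle|\le C\big(\langle\mathcal W_s\rangle_\Psi\langle D\rangle_{\Psi'}\big)^{1/2}+C\big(\langle D\rangle_\Psi\langle\mathcal W_s\rangle_{\Psi'}\big)^{1/2}.
\end{equation}
In case (A), $W_f=0$ and we set $\varepsilon_0=1$. Otherwise $W_f$ commutes with each $Q_j$, and $N^{-1}w=\mu^{-2}V(\cdot/\mu)$. Consider the subspace on which $S$ is the set of fast particles, so that $|S|\le n_0$. There, \eqref{NB} and $\omega=o(\kappa_0^2)$ give
\[
W_f\ge-(1-\varepsilon_0)\sum_{j\in S}(\h_j+2\omega)\ge-(1-\varepsilon_0/2)K.
\]
For a small fixed $\epsilon$, \eqref{Wsf} and \eqref{cross} give $W-W_f\ge-\frac14\varepsilon_0D-CN$. The lower bound in \eqref{coer} follows, with $c_0=\varepsilon_0/4$.

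\subsubsection{Tunneling}

For a projection $\Gamma$ which is a function of $\h_1,\dots,\h_N$, put $\mathcal S(\Gamma)=\|D^{1/2}\Gamma\mathcal P_E\|$. By \eqref{coer}, $\mathcal S(\Gamma)\le C(EN)^{1/2}$.

\begin{lemma}\label{L:agmon}
Let $\Gamma\le\Gamma'$ be two such projections, with $\Gamma W=\Gamma W\Gamma'$ and $D\ge AEN$ on $\Ran\Gamma$. Suppose that
\[
|\langle\Psi,W\Psi'\rangle|\le\delta\|D^{1/2}\Psi\|\|D^{1/2}\Psi'\|\quad\text{for }\Psi\in\Ran\Omega\Gamma,\ \Psi'\in\Ran\Omega(\Gamma'-\Gamma).
\]
Then $\mathcal S(\Gamma)\le(1+(A\delta)^{-2})^{-1/2}\mathcal S(\Gamma')$.
\end{lemma}

\begin{proof}
Let $\Psi\in\Ran\mathcal P_E$ be a unit vector, and let $X=\|D^{1/2}\Gamma\Psi\|$. By \eqref{coer},
\[
c_0X^2\le\langle\widetilde H\rangle_{\Gamma\Psi}=\langle\Gamma\Psi,\Gamma\widetilde H\Psi\rangle-\langle\Gamma\Psi,W(\Gamma'-\Gamma)\Psi\rangle.
\]
The vector $\widetilde H\Psi$ lies in $\Ran\mathcal P_E$ and has norm at most $EN$. So the first term is at most $A^{-1}X\mathcal S(\Gamma)$ in modulus. The second is at most $\delta X(\mathcal S(\Gamma')^2-X^2)^{1/2}$. Divide by $X$, and let $X$ tend to its supremum $\mathcal S(\Gamma)$. Since $c_0=2/A$, we get $\mathcal S(\Gamma)^2\le(A\delta)^2(\mathcal S(\Gamma')^2-\mathcal S(\Gamma)^2)$.
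\end{proof}

The operator $w_{ij}$ commutes with $B-b_i-b_j$. By \eqref{facts} and \eqref{coer}, the lemma therefore applies with $\delta=C$ to
\[
\Gamma=\one(B>y+2N^{1-\gamma}),\qquad\Gamma'=\one(B>y),\qquad y\ge2AEN.
\]
There is room for $\lfloor N^\gamma\rfloor$ such steps between $2AEN$ and $3AEN$. This proves \eqref{tail}.

If $\beta=1$, we also apply the lemma to $\Gamma=\one(\mathcal N\ge n+2)$ and $\Gamma'=\one(\mathcal N\ge n)$, for $n=1,3,\dots,n_0-3$. On $\Ran\Gamma'$ we have $D\ge\kappa_0^2\ge AEN$. Since $W_f$ commutes with $\mathcal N$, it does not connect $\Gamma$ to $\Gamma'-\Gamma$. So \eqref{cross} and \eqref{slow2} allow $\delta=C\mu^{1/50}$. After these $499$ steps,
\begin{equation}\label{Ntail}
\|\one(\mathcal N\ge n_0-1)\mathcal P_E\|\le CE^{1/2}\mu^{499/50}\le\mu^9.
\end{equation}

For $\Psi\in\Ran\mathcal P_E$ we have $(H+C_0N-\widetilde H)\Psi=(1-\Omega)W\Psi$. The operator $W$ changes $\mathcal N$ by at most $2$ and $B$ by at most $2N^{1-\gamma}$, and $3AEN+2N^{1-\gamma}\le\Lambda^{1/4}N$. Hence only two parts of $\Psi$ can contribute. The part with $B>3AEN$ matters only in cases (A) and (B). There $\|W\|+\mu^{-1}\le N^C$, and we use \eqref{tail}. The part with $\mathcal N\ge n_0-1$ occurs only for $\beta=1$. There $\|W\|\le C\mu^{-4}$, and we use \eqref{Ntail}. This proves \eqref{leak}, and with it Theorem \ref{T:en}.\qed

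\subsection{Proof of Corollary \ref{C:en}}

The domain of $\widetilde H$ is contained in that of $H$. Let $\tilde\psi(t)=e^{iC_0Nt}e^{-it\widetilde H}\psi(0)\in\Ran\mathcal P_E$. By Duhamel's formula and \eqref{leak}, $\|\psi-\tilde\psi\|\le T\mu^2$. Since $v,\tilde v\le\mu^{-3/2}$, it suffices to prove the bounds involving $v$ and $\tilde v$ for $\tilde\psi$. By \eqref{coer} and symmetry, $\langle D\rangle_{\tilde\psi}\le CEN$ and $\|v_{12}\tilde\psi\|^2\le CE$. Conservation of energy then gives $\langle K\rangle_{\psi(t)}=\langle H\rangle_{\psi(0)}-\langle W\rangle_{\psi(t)}\le CEN$.

For a one-particle operator $X\ge0$ we have $qXq\le2X+2\langle X\rangle_u$. Moreover $\langle1+\h\rangle_u=\|\phi\|_{H^1}^2$ and $\langle Q\rangle_u\le N^{-1}\|\phi\|_{H^1}^2$. Apply \eqref{slow} with $\epsilon=1$, and \eqref{fast}, to $q_1q_2\tilde\psi$. This gives
\begin{align*}
\|\tilde v_{12}q_1q_2\tilde\psi\|^2\le{}&C\|\phi\|_{H^1}^2\langle(1+b_1)q_2\rangle_{\tilde\psi}\\
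&+C_\phi\Big\langle\Big[\frac{1+\varrho_1}{\Lambda^{1/2}}+\frac{1+NQ_1}{\log N}\Big](1+\h_2)\Big\rangle_{\tilde\psi}.
\end{align*}
By symmetry and the definition of $\Omega$, the last expectation is at most
\[
C(\Lambda^{-1/4}+n_0/\log N)\langle D\rangle_{\tilde\psi}/N=o(1).
\]
Next, $B-b_2$ commutes with $q_2$ and with $B$, and $B-b_2\le B$. So
\[
(N-1)\langle b_1q_2\rangle_{\tilde\psi}=\langle(B-b_2)q_2\rangle_{\tilde\psi}\le3AEN\|q_2\tilde\psi\|^2+\langle B\one(B>3AEN)\rangle_{\tilde\psi}.
\]
The last term tends to zero by \eqref{facts} and \eqref{tail}.\qed

\section{Counting the Particles Outside the Condensate}\label{S:count}

\begin{theorem}\label{T:count}
Let $\phi$ be regular, and let $\psi$ be a sequence of symmetric solutions with $\|\psi\|\le1$ satisfying \eqref{H1}. If $\beta=1$, assume also \eqref{NB}, that $\psi$ is in the domain of $H$, and that $\sup_{[0,T]}\|\h_1^{1/2}\psi\|$ is bounded. Then for $0\le t_0\le t_1\le T$,
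\[
\alpha(t_1)\le\alpha(t_0)+C\int_{t_0}^{t_1}\big(m^2\alpha+m\sqrt\alpha\,\|\tilde v_{12}q_1q_2\psi\|\big)dt+o(1),
\]
where $C$ depends only on $V$.
\end{theorem}

In the proof, $C_\phi$ may also depend on the assumed bounds for $\psi$. We first replace $w$ by a potential of range $\tilde\mu$. The use of the scattering solution for this purpose is due to Pickl \cite{P15}; see also \cite{BT}.

\begin{lemma}\label{L:soft}
There are real even functions $\tilde V$, possibly depending on $N$, with
\begin{equation}\label{Vt}
|\tilde V|\le C\langle r\rangle^{-6},\qquad\frac1{2\pi}\int\tilde V(x,z)e^{-\omega\tilde\mu^2|x|^2/2}\,dx\,dz\to g,
\end{equation}
such that $\tilde w=\omega^{-1}\tilde\mu^{-3}\tilde V(\cdot/\tilde\mu)$ satisfies $\int_{t_0}^{t_1}\langle(w_{12}-\tilde w_{12})p_1\rangle_\psi\,dt=o(1)$.
\end{lemma}

\begin{proof}
For $\beta<1$ take $\tilde V=V$. Let $\beta=1$. The function $\varphi$ in \eqref{scat} is real and even, lies in $L^6$, and solves $\varphi=(8\pi|r|)^{-1}*(V(1-\varphi))$. Thus it is bounded, and then \eqref{V} gives $|\varphi|\le C\langle r\rangle^{-1}$ and $|\nabla\varphi|\le C\langle r\rangle^{-2}$.

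Let $M=\log N$ and $\chi_M=\chi(\cdot/M)$, where $\chi$ is a smooth radial cutoff which equals $1$ for $|r|\le1$ and $0$ for $|r|\ge2$. Define $\tilde V$ by
\[
M^{-3}\tilde V(\cdot/M)=(-2\Delta+V)(1-\chi_M\varphi)=V(1-\chi_M)+4\nabla\varphi\cdot\nabla\chi_M+2\varphi\Delta\chi_M.
\]
The last expression gives the pointwise bound in \eqref{Vt}. The middle one gives $\int\tilde V=\int V(1-\chi_M\varphi)\to8\pi a_V$. As $\omega\tilde\mu^2\to0$, \eqref{Vt} follows.

The function $F=N(\chi_M\varphi)(\cdot/\mu)$ solves $(-2\Delta+w/N)F=w-\tilde w$. By symmetry of $\psi$,
\begin{align*}
-i\frac d{dt}\langle F_{12}p_1\rangle_\psi={}&\langle(w_{12}-\tilde w_{12})p_1\rangle_\psi-2\langle(\nabla F)_{12}\cdot(\nabla_1-\nabla_2)p_1\rangle_\psi\\
&+\Big\langle F_{12}\Big(\tfrac{N-2}N[w_{13},p_1]-\tfrac1Np_1w_{12}-[U_1,p_1]\Big)\Big\rangle_\psi.
\end{align*}
Since $|F|\le C/(\omega|r|)$ and $-\Delta\le\h+2\omega$, Hardy's inequality gives $F_{12}^2\le C\omega^{-1}(1+\h_2)$. Hence
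\[
\|F_{12}\psi\|+\|F_{12}v_{13}p_1\psi\|\le C_\phi\omega^{-1/2}.
\]
So $\langle F_{12}p_1\rangle_\psi=o(1)$, and by \eqref{vp} the second line of the identity is at most $C_\phi\omega^{-1/2}(1+\|v_{12}\psi\|)$. Finally,
\[
|\nabla F|\le CM^4\mu v^2,\qquad\|v_{12}\nabla_1p_1\psi\|+\|v_{12}p_1\nabla_2\psi\|\le C_\phi\omega^{1/2}.
\]
The gradient term is therefore at most $C_\phi M^4\mu\omega^{1/2}\|v_{12}\psi\|$, and $M^4\mu\omega^{1/2}\to0$. Integrate in time and use \eqref{H1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:count}]
For fixed $N$ and $\omega$, all commutators below are bounded, so the identities extend to $L^2$ data by density. By symmetry,
\[
\dot\alpha=2\Im\big\langle\big((1-\tfrac1N)w_{12}-U_1\big)p_1\big\rangle_\psi.
\]
Put $Z=(1-\frac1N)\tilde w_{12}-U_1$. Since $\langle p_1Zp_1\rangle_\psi$ is real, Lemma \ref{L:soft} gives
\[
\alpha(t_1)-\alpha(t_0)=2\Im\int_{t_0}^{t_1}\big(\langle q_1Zp_1q_2\rangle_\psi+\langle q_1Zp_1p_2\rangle_\psi\big)dt+o(1).
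\]
Writing $q_1\psi=p_2q_1\psi+q_1q_2\psi$ and using \eqref{vp}, we get
\[
|\langle q_1Zp_1q_2\rangle_\psi|\le Cm^2\alpha+Cm\sqrt\alpha\,\|\tilde v_{12}q_1q_2\psi\|.
\]
For $f\in L^2(\R^6)$ let $J[f]=|f\rangle\langle u\otimes u|$, acting on particles $1$ and $2$. Then $q_1Zp_1p_2=J[\Theta]$ with $\Theta=q_1Z(u\otimes u)$. It remains to prove
\begin{equation}\label{goal}
\Big|\int_{t_0}^{t_1}\langle J[\Theta]\rangle_\psi\,dt\Big|\le C\int_{t_0}^{t_1}m^2\alpha\,dt+o(1).
\end{equation}

\emph{Splitting of $\Theta$.} We regard a function of $(r_1,r_2)$ also as an integral operator. Its $L^2$ norm is then the Hilbert--Schmidt norm, and we write $\|\cdot\|_\op$ for its operator norm. We have
\[
\Theta=(1-\tfrac1N)\tilde w_{12}\,u\otimes u+\Theta',\qquad\Theta'=-(1-\tfrac1N)u\otimes\big((\tilde w*|u|^2)u\big)-(qUu)\otimes u,
\]
with $\|\Theta'\|\le Cm^2$ and $\|\partial_t\Theta'\|\le C_\phi$. The operator $\tilde w_{12}\,u\otimes u$ is a convolution of norm at most $C/\omega$, between two multiplications of norm at most $\omega^{1/2}m$. Hence
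\begin{equation}\label{Thop}
\|\Theta\|_\op\le Cm^2.
\end{equation}
Let $\mathfrak H=\h_1+\h_2$. For $0<\sigma\le1$ let $\Theta_\sigma=e^{-\sigma\mathfrak H}\Theta$, which as an operator is $e^{-\sigma\h}\Theta e^{-\sigma\h}$. By \eqref{heat}, the Hilbert--Schmidt norm of $fe^{-\sigma\h}$ is at most $C\omega^{1/2}\sigma^{-3/4}\|f\|$ for $f\in L^2(\R^3)$. We use this for $f=u$ and $f=\partial_tu$, and we also combine \eqref{heat} with \eqref{Thop}. The result is
\begin{equation}\label{Ths}
\|\Theta_\sigma\|+\|\partial_t\Theta_\sigma\|+\omega^{-1/2}\sup_r\big(\|\Theta_\sigma(r,\cdot)\|+\|\Theta_\sigma(\cdot,r)\|\big)\le C_\phi\sigma^{-3/4}.
\end{equation}
Fix $\tau\in(0,1]$ and write
\[
\Theta=\Theta_\tau+\mathfrak H\eta,\qquad\eta=\int_0^\tau\Theta_\sigma\,d\sigma.
\]

\emph{The high energy part $\mathfrak H\eta$.} This part is a time derivative up to small errors. By \eqref{Ths}, \eqref{vp} and $\int v^2=\pi^2/\omega$, for $i\in\{1,2\}$ and $k\ge3$,
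\[
\|\eta\|+\|\partial_t\eta\|+\|v_{ik}J[\eta]\|+\|v_{ik}J[\eta]^*\|+\|v_{12}J[\eta]^*\|\le C_\phi\tau^{1/4}.
\]
Also $\Theta=\tilde v_{12}G+\Theta'$ with $\|G\|\le C_\phi$, and $0\le\int_0^\tau e^{-\sigma\mathfrak H}d\sigma\le2(1+\mathfrak H)^{-1}$. So \eqref{form} gives
\[
N^{-1}\|v_{12}\eta\|\le C_\phi\Big(\frac1N+\frac1{N\theta}\Big)^{1/2}\Big(\frac1N+\frac1{N\tilde\theta}\Big)^{1/2}=o(1).
\]
Now
\[
\frac d{dt}\langle J[\eta]\rangle_\psi=i\langle J[\mathfrak H\eta]\rangle_\psi+\big\langle\partial_t(J[\eta])-iJ[\eta]\mathfrak H+i[W,J[\eta]]\big\rangle_\psi.
\]
Here $\|\h u\|+\|\partial_tu\|\le C_\phi$, and only pairs meeting $\{1,2\}$ contribute to the commutator. By the preceding bounds and symmetry, the last expectation is at most $(C_\phi\tau^{1/4}+o(1))(1+\|v_{12}\psi\|)$. Using \eqref{H1}, we conclude that
\begin{equation}\label{high}
\Big|\int_{t_0}^{t_1}\langle J[\mathfrak H\eta]\rangle_\psi\,dt\Big|\le C_\phi\tau^{1/4}+o(1).
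\end{equation}

\emph{The low energy part $\Theta_\tau$.} Since $p_1\Theta=0$ and $\|(e^{-\tau\h}-1)u\|\le C_\phi\tau$, \eqref{Thop} gives
\[
\|p_1\Theta_\tau\|\le C_\phi\tau,\qquad\|p_2\Theta_\tau\|\le\|e^{-\tau\h}q\xi\|+C_\phi\tau,\qquad\xi=\big((1-\tfrac1N)\tilde w*|u|^2-U\big)u.
\]
The projection $P_0$ onto the transverse ground state commutes with $q$. Hence $\|e^{-\tau\h}q\xi\|\le\|P_0\xi\|+C_\phi e^{-2\omega\tau}$. From $h_\omega^2*h_\omega^2=\frac\omega{2\pi}e^{-\omega|x|^2/2}$ we compute
\begin{gather*}
P_0\xi=h_\omega\otimes\big((1-\tfrac1N)w_\parallel*|\phi|^2-g|\phi|^2\big)\phi,\\
w_\parallel(z)=\frac1{2\pi\tilde\mu}\int\tilde V(x,z/\tilde\mu)e^{-\omega\tilde\mu^2|x|^2/2}\,dx.
\end{gather*}
By \eqref{Vt}, $|w_\parallel|\le C\tilde\mu^{-1}\langle z/\tilde\mu\rangle^{-2}$ and $\int w_\parallel\to g$. Therefore $\|P_0\xi\|=o(1)$. This is where the value of $g$ is used. We have shown that $f=q_1q_2\Theta_\tau$ satisfies
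\begin{equation}\label{low1}
\|\Theta_\tau-f\|\le C_\phi\tau+o(1),\qquad\|f\|_\op\le Cm^2,\qquad\|f\|\le C_\phi\tau^{-3/4}.
\end{equation}

We finish with the symmetrization argument usual in Pickl's method \cite{P15}. Let $J_k$ be the copy of $J[f]$ acting on particles $1$ and $k$. Let $\Xi$ be the partial inner product of $\psi$ with $u\otimes u$ in two of its variables. Then
\[
\langle J_2\psi,J_3\psi\rangle=\int\Big\|\int\overline{f(r_1,r)}\,\Xi(r,\cdot)\,dr\Big\|^2dr_1\le\|f\|_\op^2\,\alpha,
\]
because $f=q_2f$ lets us apply $q$ to $\Xi$ in the variable $r$. Since also $f=q_1f$,
\begin{equation}\label{low2}
|\langle J[f]\rangle_\psi|=\frac1{N-1}\Big|\Big\langle q_1\psi,\sum_{k\ge2}J_k\psi\Big\rangle\Big|\le\|f\|_\op\,\alpha+\frac{\|f\|}{\sqrt{N-1}}.
\end{equation}
Together, \eqref{high}, \eqref{low1} and \eqref{low2} give \eqref{goal} up to an error $C_\phi\tau^{1/4}$. As $\tau$ is arbitrary, the theorem follows.
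\end{proof}

\appendix

\section{Hermite Projections and Sobolev-type Lemmas}\label{A:one}

Let $P_l$ be the spectral projection of $-\Delta_x+\omega^2|x|^2-2\omega$ on $L^2(\R^2)$ for the eigenvalue $2l\omega$, $l\ge0$. As in \cite[Lemma 3.1]{CH}, we use the known bound on its kernel
\begin{equation}\label{hermite}
\sup_{l,x}P_l(x,x)\le C\omega.
\end{equation}
For $\omega=1$ see \cite[Lemma 3.2.2]{Th} or \cite{KT}; the general case follows by scaling. Put $\Pi_1=\one(\h\le1)$, and $\Pi_\kappa=\one(\kappa^2/4<\h\le\kappa^2)$ for $\kappa=2,4,8,\dots$.

\begin{lemma}
For $\omega\ge1$, $0<\sigma\le1$ and $y\in\R^3$,
\begin{gather}
\|e^{-\sigma\h}(y,\cdot)\|^2\le C\omega\sigma^{-3/2},\label{heat}\\
\|v(\cdot-y)\Pi_\kappa\|\le C\big(\kappa^{1/2}+\omega^{-1/2}\min(\kappa,\mu^{-1})^{3/2}\big),\label{bern}\\
v(\cdot-y)^2\le C(1+\theta^{-1})(1+\h).\label{form}
\end{gather}
The last two hold also with $\tilde v,\tilde\mu,\tilde\theta$ in place of $v,\mu,\theta$.
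\end{lemma}

\begin{proof}
By \eqref{hermite}, the kernel of a nonnegative function of $\h$ satisfies
\[
f(\h)(r,r)\le C\omega\sum_{l\ge0}\int_\R f(2l\omega+\xi^2)\,d\xi.
\]
Taking $f(\lambda)=e^{-2\sigma\lambda}$ gives \eqref{heat}. We also get $\Pi_\kappa(r,r)\le C\omega(\kappa+\kappa^3/\omega)$. So the squared Hilbert--Schmidt norm of $v(\cdot-y)\Pi_\kappa$ is at most $C(\kappa+\kappa^3/\omega)$. Together with $v^2\le\omega^{-1}\mu^{-3}$, this proves \eqref{bern}. Multiplying \eqref{bern} by $\kappa^{-1}$ and summing over $\kappa$ gives \eqref{form}. The value of $\mu>0$ played no role.
\end{proof}

\section{Truncating the Initial Data of Theorem \ref{T2}}

The energy cutoff below is modeled on \cite{ESY} and \cite[Appendix B]{CH}, with $\widetilde H$ in place of the Hamiltonian. Here constants may also depend on $\phi_0$ and on the bound in (c*).

\begin{lemma}\label{L:data}
In the setting of \S\ref{S:en}, let $\psi_0=\psi_{N,\omega}(0)$ satisfy \textnormal{(a)}, \textnormal{(b)} and \textnormal{(c*)}. Then $\phi_0\in H^1$. Let $\chi\in C_c^\infty(-1,1)$ satisfy $0\le\chi\le1$, with $\chi=1$ on $[0,\frac12]$. For fixed $E\ge1$, the symmetric functions
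\[
\psi^E=\chi\big(\widetilde H/(EN)\big)\Omega\psi_0\in\Ran\mathcal P_E
\]
satisfy \eqref{trunc}.
\end{lemma}

\begin{proof}
Test (b) against $\min(-\partial_z^2,n)$, use (c*), and let $n\to\infty$. This shows $\phi_0\in H^1$.

By \eqref{facts} and \eqref{coer}, $\|(1-\Omega)\psi_0\|\to0$ and $\langle\widetilde H\rangle_{\Omega\psi_0}\le CN$. Since $\widetilde H\ge0$, Markov's inequality gives the first part of \eqref{trunc}. As $E_1\to\infty$, it also gives $\|\Psi(0)-\psi_0\|\to0$, where
\[
\Psi(t)=e^{-it\widetilde H}\mathcal P_{E_1}\Omega\psi_0.
\]
By \eqref{coer}, $\|\h_1^{1/2}\Psi(t)\|+\|v_{12}\Psi(t)\|\le C$ for all $t\in\R$. Let $p,q$ be the time-independent projections built from $\phi_0$. By \eqref{leak} and \eqref{vp},
\[
\Big|\frac d{dt}\|q_1\Psi\|^2\Big|\le2\big|\big\langle p_1\Psi,\big(\h_1+(1-\tfrac1N)w_{12}\big)\Psi\big\rangle\big|+2\mu^2\le C.
\]
Thus $\|q_1\Psi(t)\|^2\le o(1)+C|t|$. Write $\chi(\lambda)=\int k(\sigma)e^{-i\sigma\lambda}d\sigma$ with $k$ a Schwartz function. Once $E\le E_1$, we have $\psi^E=\int k(\sigma)\Psi(\sigma/(EN))\,d\sigma$. Hence $\|q_1\psi^E\|\le o(1)+CN^{-1/2}$.
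\end{proof}

\end{document}
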